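\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cost}{\mathfrak{c}}
\newcommand{\udim}{\overline{\dim}_M}

\title{A Covering Criterion for the Planar Brownian Trace}
\author{Claude}
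\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, which sets can be translated into a
planar Brownian path. The criterion is a deterministic covering cost, defined
by a discrete obstacle problem. The translations that put a given bounded set
on the path within bounded time have Hausdorff codimension comparable to its
cost, and there are none when the cost is large. A companion criterion holds
for the whole trace. The existence statements hold for all sets on a single
event of probability one. In particular, the trace contains a translate of
every countable set and of every set of zero packing measure in the gauge
$1/\log(1/r)$. A fixed Borel set of infinite Hausdorff measure in this gauge,
or of positive logarithmic capacity, has no affine copy in it. The path on
$[0,1]$ contains a homothetic copy of the sequence $e^{-n^\beta}$ if
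$\beta>1/2$, and no affine copy if $\beta<1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be Brownian motion in $\R^2$ started at the origin, and let
$B=W([0,\infty))$ be its trace. By Kakutani's theorem \cite{Kak}, logarithmic
capacity decides which compact sets are hit by $W$. This paper concerns the
sets that are covered by $W$. A given point other than the origin is almost
surely missed, so the set must be allowed to move. For an arbitrary set $F$
and a bounded set $K$ we study
\[
 T_F=\{a:a+F\subseteq B\},\qquad
 T^0_K=\{a:a+K\subseteq W([0,t])\text{ for some }t<\infty\}.
\]

Benjamini and Kozma found arithmetic progressions of every finite length in
$B$ \cite[Prop.~1]{BK}. Kosenko, Medina and Yavicoli proved that, for a fixed
finite set $F$, the set $T_F$ almost surely has Hausdorff dimension two in
every open set, and that for a fixed countable set it is dense
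\cite[Cor.~2.7 and Thm.~2.10]{KMY}. In dimensions $d\ge3$ they gave a sharp
criterion for finite configurations, which excludes similar copies of any
fixed infinite set. Infinite configurations are therefore a planar
phenomenon. In the negative direction, Pemantle proved that $B$ contains no
line segment \cite[Thm.~1.2]{Pem}, and observed that covering is much less
well understood than hitting. We know of no earlier result locating the
boundary between countable sets and segments.

Related questions have been studied for other sets. Shmerkin and Suomala
found thresholds for finite patterns in fractal percolation \cite{SS}, and
Molter and Yavicoli constructed very small sets that contain all countable
patterns \cite{MY}. For sets of positive measure, the question about infinite
patterns is the Erd\H{o}s similarity problem \cite{JLM}. Logarithmic
dimensions enter that problem in the work of Shmerkin and Yavicoli \cite{SY}.

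\medskip\noindent\emph{The covering cost.}\
For $j\ge0$ put $r_j=2^{-2^j}$, so that $r_{j+1}=r_j^2$. Let $\D_j$ be the
standard grid of half-open squares of side $r_j$, and let $Q_j(x)\in\D_j$
contain $x$. A \emph{weight} is a function $b:\bigcup_j\D_j\to[0,\infty)$ for
which every sum $\|b\|_j^2=\sum_{Q\in\D_j}b(Q)^2$ is finite. Its
\emph{potential} and \emph{energy} are
\[
 U_j(x)=\sum_{i=0}^jb(Q_i(x)),\qquad
 \mathcal E(b)=\limsup_{j\to\infty}4^{-j}\|b\|_j^2 .
\]
The \emph{covering cost} of $F$ and the \emph{uniform covering cost} of a
bounded set $K$ are
\begin{align*}
 \cost(F)&=\inf\{\mathcal E(b):\text{for each }x\in F,\
     U_j(x)\ge2^{j/2}\text{ for all large }j\},\\
 \cost_0(K)&=\inf\{\mathcal E(b):U_j(x)\ge2^{j/2}
     \text{ for all }x\in K\text{ and all }j\}.
\end{align*}

Here is the motivation. Count the excursions from distance $r_{j+1}$ to
distance $r_j$ around a point, multiply by $2^j$, and take the square root.
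The result behaves roughly like a Brownian motion in the variable
$\log(1/r_j)$. At a point of the path the count never vanishes, so this
quantity stays above $2^{j/2}$. Raising it by $b$ in one square of level $j$
has probability about $\exp(-b^2/2^j)$, and all subsquares inherit the gain.
A weight thus describes a way of covering the set whose probability at
resolution $r_j$ is a power of $r_j$, with exponent comparable to
$\mathcal E(b)$. This competes with the $r_j^{-2}$ available translations.

In the statements below, $c$ and $C$ are positive absolute constants, and
affine maps are invertible. A nonnegative lower bound for a dimension
includes the assertion that the set is nonempty. A negative upper bound means
that the set is empty, and a negative lower bound asserts nothing.

\begin{theoremA}[covering in bounded time; Theorems~\ref{thm:upper}
and~\ref{thm:lower}]
For every nonempty bounded set $K\subseteq\R^2$, almost surely
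\[
 2-C\,\cost_0(K)\ \le\ \dim_HT^0_K\ \le\ 2-c\,\cost_0(K).
\]
In particular, $\dim_HT^0_K=2$ almost surely if and only if $\cost_0(K)=0$.
If $c\,\cost_0(K)>6$, then almost surely no set $W([0,t])$ contains an affine
image of $K$.
\end{theoremA}

The lower bound holds for all $K$ at once, so the pattern may be chosen after
the path has been seen. The same is true for the whole trace.

\begin{theoremB}[covering by the whole trace; Theorems~\ref{thm:upper}
and~\ref{thm:lower}]
Almost surely, for every $F\subseteq\R^2$ and every nonempty open set $O$,
\[
 \dim_H(T_F\cap O)\ge2-C\,\cost(F).
\]
For fixed $F$ with $C\,\cost(F)\le2$, there is a random vector $\mathbf a$
with $\mathbf a+F\subseteq B$ almost surely. If $c\,\cost(F)>2$, no random
vector has this property on an event of positive probability.
\end{theoremB}

The converse is stated for random vectors because the event
$\{T_F\ne\varnothing\}$ is not evidently measurable for general $F$. This
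issue does not arise in the other theorems. We do not obtain matching values
of $c$ and $C$.

\medskip\noindent\emph{Cantor sets and sequences.}\
The cost is easy to estimate in examples. Let $\mathcal H^\varphi$ and
$\mathcal P^\varphi$ be the Hausdorff and packing measures for the gauge
$\varphi(r)=1/\log(1/r)$.

\begin{theoremC}[the critical gauge; Corollaries~\ref{cor:gauge}
and~\ref{cor:capacity}]
Almost surely, $T_F$ has dimension two in every nonempty open set for every
$F$ with $\mathcal P^\varphi(F)=0$, and in particular for every countable
$F$. For a fixed Borel set $F$, almost surely
\[
 2-C\,\mathcal P^\varphi(F)\le\dim_HT_F\le2-c\,\mathcal H^\varphi(F).
\]
If $\mathcal H^\varphi(F)=\infty$, or if $F$ has positive logarithmic
capacity, then almost surely $B$ contains no affine image of $F$.
\end{theoremC}

The last assertion extends Pemantle's theorem from segments to every Borel
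set that Brownian motion can hit. The first shows that the parameter set of
infinite arithmetic progressions has dimension four
(Corollary~\ref{cor:AP}); the bounds in \cite[Thm.~2.12]{KMY} were two and
four. In bounded time, even a convergent sequence can be too large.

\begin{theoremD}[convergent sequences; Corollary~\ref{cor:sequences}]
Let $K=\{(e^{-\alpha n^\beta},0):n\ge1\}$, where $\alpha,\beta>0$. Almost
surely $W([0,1])$ contains a homothetic copy of $K$ if $\beta>1/2$, and no
affine image of $K$ if $\beta<1/2$. For $\beta=1/2$, the first conclusion
holds when $\alpha$ is large and the second when $\alpha$ is small.
\end{theoremD}

\medskip\noindent\emph{Method and organisation.}\
For the upper bounds we condition on the existence of a copy and average the
excursion counts around its points. An exponential martingale shows that the
square roots of these averages define a weight of small energy. Excursion
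counts across concentric annuli are a standard tool for thick points and
covering problems \cite{DPRZ,DPR}, and the quadratic cost of the square root
of an occupation density goes back to Donsker and Varadhan \cite{DV}.

For the lower bounds we reveal the path on finer and finer time grids. A
change of measure on the intervening Brownian bridges produces the gains
prescribed by a weight, and a reserved family of bridges repairs the squares
where this fails. We run the step for exponentially many translations
independently. The probability of failure is then doubly exponentially small,
which permits a union bound over all patterns.

Section~\ref{sec:cost} collects deterministic facts about the cost.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower
bounds, and Section~\ref{sec:examples} treats the examples.

\section{The covering cost}\label{sec:cost}

\subsection{Preliminaries}

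Put $L_j=2^j$. For $Q\in\D_j$, let $z_Q$ be its centre, let
$Q^\uparrow\in\D_{j-1}$ be its parent, and let $U(Q)$ be the value of $U_j$
on $Q$. Let $N_j(K)$ be the number of squares of $\D_j$ that meet $K$. We
write $D(z,r)$ for a closed disc and $\udim$ for upper Minkowski dimension.
Unnumbered constants $c,C$ are absolute and may change between occurrences.

Clearly $\cost\le\cost_0$ on bounded sets. In the definition of $\cost_0$ it
suffices to have $U_j\ge2^{j/2}$ on $K$ for all $j\ge j_0$, since we can add
a constant to $b$ on the squares of $\D_0$ that meet $K$.

\begin{lemma}[basic properties]\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\cost(F+y)\le4\cost(F)$ and $\cost_0(K+y)\le4\cost_0(K)$ for every $y$.
\item $\cost(\bigcup_nF_n)\le\sum_n\cost(F_n)$.
\item If bounded sets $F_n$ increase to $F$, then
$\cost(F)\le8\sup_n\cost_0(F_n)$.
\end{enumerate}
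\end{lemma}

\begin{proof}
(a) Give $Q\in\D_j$ the largest value of $b$ on the squares of $\D_j$ that
meet $Q-y$. Each square is used at most four times.

(b) Fix $\eta>0$. Choose weights $b_n$ admissible for $F_n$, and levels
$j_n\ge n$, with $\|b_n\|_j^2\le(\cost(F_n)+\eta2^{-n})4^j$ for $j\ge j_n$.
On $\D_j$ put $b=(1+\eta)(\sum_{n:j_n\le j}b_n^2)^{1/2}$. Deleting finitely
many levels changes a potential by a bounded amount, so $b$ is admissible for
every $F_n$. Let $\eta\downarrow0$.

(c) Let $\kappa>\sup_n\cost_0(F_n)$. Choose $b_n$ with
$\mathcal E(b_n)<\kappa$ whose potential satisfies $U^{n}_j\ge2^{j/2}$ on
$F_n$ for all $j$. Choose $j_1<j_2<\cdots$ so that
$\|b_n\|_j^2\le\kappa4^j$ for $j\ge j_n$ and
$\sup U^n_{j_n}\le\frac12 2^{j_{n+1}/2}$. Put $b=2\max(b_{n-1},b_n)$ on the
levels $j_n<j\le j_{n+1}$ for $n\ge1$, where $b_0=0$, and put $b=0$ on the
earlier levels. Then $\mathcal E(b)\le8\kappa$. If $x\in F_n$ and
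$j_{n+1}<j\le j_{n+2}$, then
$U_j(x)\ge2(U^n_j(x)-U^n_{j_n}(x))\ge2^{j/2}$.
\end{proof}

\subsection{Counting squares and regularising weights}

The next lemma says that few squares can have a small potential.

\begin{lemma}[counting]\label{lem:count}
Suppose that $\|b\|_l^2\le\kappa4^l$, and that $U_l\ge2^{l/2}$ on $K$, for
every $l>i$. For $y\ge2^{i/2}$, at most $256\kappa y^2$ squares $Q\in\D_i$
meet $K$ and satisfy $U(Q)\le y$.
\end{lemma}

\begin{proof}
Take $N$ such squares and a point of $K$ in each. Let $k$ be minimal with
$2^{k/2}\ge2y$, so that $k>i$ and $2^k\le8y^2$. Each chosen point has
$U_k-U_i\ge y$, and these points lie in distinct squares at every level
$l>i$. By Cauchy--Schwarz,
\[
 Ny\le\sum_{l=i+1}^k\sqrt N\,\|b\|_l\le\sqrt{N\kappa}\,2^{k+1}
 \le16\sqrt{N\kappa}\,y^2 .\qedhere
\]
\end{proof}

\begin{lemma}[regular weights]\label{lem:regular}
Let $M\ge3$ and $\mathcal E(b_0)<\kappa_0$. There is an integer-valued weight
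$b$ such that
\begin{equation}\label{eq:regular}
 b(Q)\le4b(Q^\uparrow)+3\qquad(Q\in\D_j,\ j\ge1),
\end{equation}
such that $\|b\|_j^2\le2(M+2)^2\kappa_04^j$ for all large $j$, and such that
$U_j(x)\ge M2^{j/2}$ whenever the potential of $b_0$ at $(j,x)$ is at least
$2^{j/2}$.
\end{lemma}

\begin{proof}
For $Q\in\D_j$ let
$b^*(Q)=\sup\{4^{j-l}b_0(Q'):l\ge j,\ Q'\in\D_l,\ Q'\subseteq Q\}$. Then
$b^*\ge b_0$, $b^*(Q)\le4b^*(Q^\uparrow)$, and
$\|b^*\|_j^2\le\sum_{l\ge j}16^{j-l}\|b_0\|_l^2$. This sum is finite, and is
at most $\frac43\kappa_04^j$ for large $j$. Take
$b=\lfloor(M+2)b^*\rfloor$. Rounding lowers the potential at level $j$ by at
most $j+1\le2\cdot2^{j/2}$.
\end{proof}

For a finite Borel measure $m$, let $|m|$ be its total mass and put
\[
 e(m)=\limsup_{j\to\infty}2^j\sum_{Q\in\D_j}m(Q)^2 .
\]

\begin{lemma}[estimates for the cost]\label{lem:estimates}
For bounded $K$,
\begin{equation}\label{eq:box}
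 \tfrac1{48}\limsup_j2^{-j}N_j(K)^{1/2}\le\cost_0(K)
 \le\limsup_j2^{-j}N_j(K).
\end{equation}
If $F$ is Borel and $\cost(F)$ and $e(m)$ are finite, then
\begin{equation}\label{eq:measure}
 m(F)^2\le16\,\cost(F)\,e(m).
\end{equation}
\end{lemma}

\begin{proof}
For the upper bound in \eqref{eq:box}, put $b=2^{j/2}$ on the squares of
$\D_j$ that meet $K$. For the lower bound, let $b$ be admissible with
$\mathcal E(b)<\kappa$. For large $i$ we have $\sup U_i\le3\sqrt\kappa\,2^i$,
and Lemma~\ref{lem:count} gives $N_i(K)\le48^2\kappa^24^i$. Finally, if $b$
is admissible for $F$, Fatou's lemma and Cauchy--Schwarz give
\[
 m(F)\le\liminf_j2^{-j/2}\sum_{i\le j}\|b\|_i
   \Bigl(\sum_{Q\in\D_i}m(Q)^2\Bigr)^{1/2}
 \le4\sqrt{\mathcal E(b)e(m)} .\qedhere
\]
\end{proof}

\section{Large cost: the obstruction}\label{sec:upper}

\subsection{Counting visits}

Fix $t<\infty$. For $0<r'<r$, let $V(z;r',r)$ be the largest number of times
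in $[0,t]$ at which $W$ lies in $D(z,r')$, subject to the path reaching
distance $r$ from $z$ between any two of them. We call these \emph{visits},
and put $V_j(z)=V(z;r_{j+1},r_j)$. If $z\in W([0,t])$, then $V_j(z)\ge1$ for
all $j$. Consecutive visits are separated by a displacement of at least
$r_j/2$, so $\sup_zV_j(z)$ is bounded by an integrable random variable.

\begin{lemma}[exponential estimate]\label{lem:exp}
There are numbers $\mu_j=\frac12+O(r_{j+2})$ such that the following holds
for all large $j$. Let $z_1,\dots,z_k$ be fixed points at mutual distance at
least $4r_j$, and let $\alpha_1,\dots,\alpha_k\in[0,1/8]$. There is a random
variable $Z$ with $\EE e^Z\le e$ such that
\[
 \sum_{l=1}^k\bigl(\alpha_lV_{j+1}(y_l)
   -(\mu_j\alpha_l+2\alpha_l^2)V_j(y_l)\bigr)\le Z
\]
for all choices of $y_l\in D(z_l,r_{j+3})$.
\end{lemma}

\begin{proof}
Around each $z_l$ draw an outer, a middle and an inner circle, with radii
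\[
 R_1=r_j+r_{j+3},\qquad R_2=r_{j+1}-r_{j+3},\qquad R_3=r_{j+2}+r_{j+3}.
\]
The outer discs are disjoint. Define successive \emph{passages} of the path
as follows. A passage begins at the first hit of a middle circle after the
previous passage, and it ends on the corresponding outer circle. Let $\xi$
count its visits to the inner disc, separated by returns to the middle
circle. Given the past at the beginning of the passage,
$\PP(\xi\ge n)=q^n$, where $q=\log(R_1/R_2)/\log(R_1/R_3)$. The mean of $\xi$
is $\mu_j:=q/(1-q)=\frac12+O(r_{j+2})$. For $0\le\alpha\le1/8$,
\[
 \log\EE e^{\alpha\xi}=-\log\bigl(1-\mu_j(e^\alpha-1)\bigr)
 \le\mu_j\alpha+2\alpha^2 .
\]

Let $P_l$ be the number of passages around $z_l$ that begin by time $t$, and
let $\Xi_l$ be the sum of their counts $\xi$. Multiplying over the passages
in their order of occurrence gives a nonnegative supermartingale. Hence
\[
 \EE\exp\sum_l\bigl(\alpha_l\Xi_l-(\mu_j\alpha_l+2\alpha_l^2)P_l\bigr)\le1 .
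\]
If $|y_l-z_l|\le r_{j+3}$, the choice of radii gives
\[
 P_l\le V_j(y_l),\qquad
 V_{j+1}(y_l)\le V(z_l;R_3,R_2)\le\Xi_l+\mathbf 1_{\{|z_l|<R_2\}} .
\]
The indicator accounts for a visit made before the first passage, and it is
nonzero for at most one $l$. Take $Z$ to be one plus the exponent above.
\end{proof}

\subsection{From a random copy to a weight}

We regard the affine maps of the plane as a subset of $\R^6$.

\begin{proposition}[extraction of a weight]\label{prop:extract}
Let $\mathcal G$ be a compact set of affine maps with $\udim\mathcal G<s$.
Let $g$ be a random element of $\mathcal G$, defined on an event $\Omega_0$
of positive probability, and put $\PP_*=\PP(\,\cdot\mid\Omega_0)$. If $p>0$,
$K$ is bounded, and
\[
 \PP_*\bigl(g(x)\in W([0,t])\bigr)\ge p\qquad\text{for every }x\in K,
\]
then $\cost_0(K)\le C_0s/p$, where $C_0$ is absolute.
\end{proposition}

\begin{proof}
Put $n_j(x)=\EE_*V_j(g(x))$. For each $j$ this function is bounded, and it is
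at least $p$ on $K$. Below, $j\ge j_0$, where $j_0$ may depend on
$\mathcal G$, $s$, $K$ and $\PP(\Omega_0)$.

Let $x_1,\dots,x_k\in K$ be at mutual distance at least $r_{j-1}$. Their
images under any map in $\mathcal G$ are at mutual distance at least $4r_j$.
There is a subset of $\mathcal G$ with at most $r_{j+3}^{-s}=2^{8sL_j}$
elements that approximates every map in $\mathcal G$ within $r_{j+3}$ on $K$.
Apply Lemma~\ref{lem:exp} to the images of the $x_l$ under each of these
maps. Bounding a maximum by a sum and using Jensen's inequality under
$\PP_*$, we get
\begin{equation}\label{eq:entropy}
 \sum_l\bigl(\alpha_ln_{j+1}(x_l)
   -(\mu_j\alpha_l+2\alpha_l^2)n_j(x_l)\bigr)
 \le\log\frac{e\,2^{8sL_j}}{\PP(\Omega_0)}\le8sL_j .
\end{equation}

Write $n=n_j(x_l)$ and $n'=n_{j+1}(x_l)$, and choose
$\alpha_l=(n'-\mu_jn)_+/(8n')$. If $\alpha_l>0$, then $n\le\frac52n'$. The
$l$-th term of \eqref{eq:entropy} is therefore at least
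\[
 \frac3{64}\,\frac{(n'-\mu_jn)_+^2}{n'}
 \ge\frac3{64}\bigl(\sqrt{n'}-\sqrt{\mu_jn}\bigr)_+^2 .
\]
Put $\pi_j=2^{j_0}\prod_{j_0\le i<j}\mu_i^{-1}$ and $u_j=\sqrt{\pi_jn_j}$.
For $j_0$ large, $2^{j-1}\le\pi_j\le2^{j+1}$. Since
$u_{j+1}-u_j=\sqrt{\pi_{j+1}}(\sqrt{n_{j+1}}-\sqrt{\mu_jn_j})$, we have proved
\begin{equation}\label{eq:increments}
 \sum_l\bigl(u_{j+1}(x_l)-u_j(x_l)\bigr)_+^2\le Cs\,4^j .
\end{equation}

For $Q\in\D_{j-1}$ meeting $K$, let
$b(Q)=\sup_{x\in K\cap Q}(u_{j+1}(x)-u_j(x))_+$. Put $b=0$ on all other
squares, including those of level less than $j_0-1$. The grid $\D_{j-1}$
splits into four classes, within each of which the squares are at distance at
least $r_{j-1}$. Thus \eqref{eq:increments} gives $\mathcal E(b)\le Cs$. For
$x\in K$, telescoping gives
\[
 U_j(x)\ge u_{j+2}(x)-u_{j_0}(x)\ge\sqrt{p\,2^{j+1}}-\sup u_{j_0}.
\]
For large $j$ this is at least $\sqrt{p\,2^j}$, uniformly on $K$. The weight
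$b/\sqrt p$ proves the claim.
\end{proof}

\subsection{Upper bounds for the dimension}

\begin{lemma}[codimension]\label{lem:codim}
Let $\Sigma$ be a random compact subset of $\R^2$ and let $s>0$. Suppose that
$\Sigma\cap E=\varnothing$ almost surely for each fixed compact set $E$ with
$\udim E<s$. Then $\dim_H\Sigma\le2-s$ almost surely.
\end{lemma}

\begin{proof}
If $s>2$, take discs for $E$. Otherwise fix $\gamma\in(2-s,2)$ and a unit
square. Let $\Lambda$ be an independent dyadic fractal percolation in this
square, with retention probability $2^{-\gamma}$. The expected number of
retained squares of generation $n$ is $2^{(2-\gamma)n}$, so
$\udim\Lambda\le2-\gamma<s$ almost surely. By Fubini's theorem, almost every
realisation of $\Sigma$ is almost surely missed by $\Lambda$. Hawkes' theorem
\cite[Thm.~9.5]{PM} states that $\Lambda$ meets each closed subset of the
square of dimension greater than $\gamma$ with positive probability. Hence
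$\dim_H\Sigma\le\gamma$. Let $\gamma\downarrow2-s$.
\end{proof}

\begin{theorem}[upper bounds]\label{thm:upper}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For nonempty bounded $K$, almost surely
$\dim_HT_K^0\le2-c\,\cost_0(K)$. If $c\,\cost_0(K)>6$, then almost surely no
$W([0,t])$ contains an affine image of $K$.
\item If a random element $g$ of a compact set $\mathcal G$ of affine maps
satisfies $g(F)\subseteq B$ on an event of positive probability, then
$c\,\cost(F)\le\udim\mathcal G$.
\item Let $m\ne0$ be a finite measure of compact support, carried by a Borel
set $F$, with $e(m)<\infty$. Almost surely $\dim_HT_F\le2-c|m|^2/e(m)$. If
$c|m|^2>6e(m)$, then almost surely $B$ contains no affine image of $F$. If
$e(m)=0$, then almost surely $m(g^{-1}(B))=0$ for every affine map $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
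(a) Fix $t\in\N$ and a compact set $\mathcal G$ with $\udim\mathcal G<s$. The
condition $g(K)\subseteq W([0,t])$ is closed in the pair formed by the path
and $g$. On the event that it holds for some $g\in\mathcal G$, the
lexicographically least such $g$ is a measurable choice. If this event has
positive probability, Proposition~\ref{prop:extract} with $p=1$ gives
$\cost_0(K)\le C_0s$. For the first assertion, take $\mathcal G$ to consist
of translations, apply Lemma~\ref{lem:codim} to
$\{a:a+K\subseteq W([0,t])\}$, and take the union over $t$. For the second,
exhaust the affine group by compact sets.

(b) Let $\PP_*$ be the law conditioned on the given event. The sets
\[
 F_n=\bigl\{x\in F\cap D(0,n):
   \PP_*(g(x)\in W([0,n]))\ge\tfrac12\bigr\}
\]
increase to $F$. Apply Proposition~\ref{prop:extract} and
Lemma~\ref{lem:basic}(c).

(c) Fix $\theta\in(0,1)$, and fix $t,\mathcal G,s$ as in (a). The condition
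$m(g^{-1}(W([0,t])))\ge\theta|m|$ is also closed in the path and $g$. Suppose
that with positive probability it holds for some $g\in\mathcal G$. Choose $g$
measurably and condition on this event. By Fubini's theorem, the Borel set
\[
 K=\{x\in\operatorname{supp}m:\PP_*(g(x)\in W([0,t]))\ge\theta/2\}
\]
has $m(K)\ge\theta|m|/2$. Proposition~\ref{prop:extract} and
\eqref{eq:measure} give
\[
 \theta^3|m|^2\le128\,C_0s\,e(m).
\]
If $e(m)=0$, this is impossible for every $\theta$, which proves the last
assertion. If $g(F)\subseteq B$, the condition holds with $\theta=1/2$ for
some $t$. The other two assertions now follow as in (a).
\end{proof}

\section{Small cost: the construction}\label{sec:lower}

Put $\rho_j=r_j^{3/2}$ and $\tau_j=\rho_j^2$. The ratios
$\rho_{j+1}/r_{j+1}$ and $r_{j+1}/\rho_j$ are exponentially small in $L_j$.
Throughout this section $j\ge j_*$, where $j_*$ is a large absolute constant.
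When $j$ is fixed we abbreviate
\[
 L=L_j,\quad \rho=\rho_j,\quad \tau=\tau_j,\quad r=r_{j+1},\quad
 \rho'=\rho_{j+1},\quad \tau'=\tau_{j+1}.
\]

\subsection{Estimates for Brownian bridges}

A \emph{$j$-interval} is a time interval $I=[t_0,t_0+\tau]$ with
$t_0\in\tau\Z$. Put $I^\delta=[t_0+\delta\tau,t_0+(1-\delta)\tau]$. Given the
endpoints $x=W(t_0)$ and $y=W(t_0+\tau)$, the path on $I$ is a Brownian
bridge. At time $t=t_0+u\tau$ it has a Gaussian density $p_I(t,\cdot)$, with
mean $(1-u)x+uy$ and variance $u(1-u)\tau$ in each coordinate. For
$0<\delta\le1/4$, define the \emph{contribution} of $I$ at $z$ by
\[
 w_I(z,\delta)=\mathbf 1_{\{x,y\in D(z,L\rho)\}}
 \int_{I^\delta}p_I(t,z)\,dt .
\]
It depends only on the endpoints. Since $p_I\le1/(2\pi u(1-u)\tau)$,
\begin{equation}\label{eq:wbound}
 0\le w_I(z,\delta)\le\log(1/\delta).
\end{equation}

\begin{lemma}[refining a bridge]\label{lem:bridge}
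Condition on the endpoints of a $j$-interval $I$. Let
$\delta,\delta'\in[1/L,1/4]$, let $m=w_I(z_0,\delta)>0$, and let
$|z-z_0|\le4r$. Put
\[
 X=\sum_{J\subseteq I^\delta}w_J(z,\delta'),\qquad
 H=\{W(I^\delta)\cap D(z_0,5r)\ne\varnothing\},
\]
where $J$ runs over $(j+1)$-intervals. Then $X=0$ outside $H$, and
\[
 \EE X\ge(1-3\delta')m,\quad \EE X^2\le CLm,\quad
 \PP(H)\le\frac{Cm}L,\quad \PP(X\ge c_1L)\ge\frac{c_1m}L ,
\]
where $c_1>0$ is absolute.
\end{lemma}

\begin{proof}
If $X>0$, the path at an endpoint of some $J$ lies within $2L\rho'\le r$ of
$z$, so $H$ occurs.

For $t\in I^{\delta/2}$ and $\zeta\in D(z_0,5r)$, differentiating the
Gaussian density gives $|\nabla_\zeta\log p_I|\le CL^2/\rho$ and
$|\partial_t\log p_I|\le CL^4/\tau$. In this region, therefore,
\begin{equation}\label{eq:smooth}
 p_I(t,\zeta)=(1+O(L^{-3}))\,p_I(t',\zeta')
 \qquad\text{if }|t-t'|\le\tau L^{-7}.
\end{equation}

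\emph{Mean.} By the Chapman--Kolmogorov identity,
\[
 \EE w_J(z,\delta')=\int_{J^{\delta'}}p_I(t,z)\,
 \PP\bigl(W(\partial J)\subseteq D(z,2L\rho')\bigm|W(t)=z\bigr)\,dt .
\]
Given $W(t)=z$, the path at either endpoint of $J$ is Gaussian. Its variance
is at most $\tau'$, and its mean is within $2L^2\tau'/\rho\le\rho'$ of $z$.
The conditional probability is thus $1-O(L^{-3})$. The intervals $J$ cover
$I^\delta$ apart from two pieces shorter than $\tau'$. By \eqref{eq:smooth},
$\EE X=(1-2\delta')(1+O(L^{-3}))m$, which lies between $(1-3\delta')m$ and
$2m$.

\emph{Second moment.} By \eqref{eq:wbound}, the diagonal terms contribute at
most $2m\log L$. Bridges over distinct $(j+1)$-intervals are independent
given their endpoints. Hence, if $J$ precedes $J'$, then $\EE(w_Jw_{J'})$ is
at most the integral over $J^{\delta'}\times J'^{\delta'}$ of the joint
density of $(W(t),W(t'))$ at $(z,z)$. This density is at most
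\[
 \frac{p_I(t,z)}{2\pi}\Bigl(\frac1{t'-t}+\frac1{t_0+\tau-t'}\Bigr).
\]
Here $t'-t\ge\tau'/L$ and $t_0+\tau-t'\ge\tau/L$. Since
$\log(\tau/\tau')\le3L$, integrating first in $t'$ and then in $t$ gives at
most $CLm$.

\emph{Hitting probability.} Let $Z$ be the time spent in $D(z_0,5r)$ during
the interval obtained by extending $I^\delta$ to the right by $\tau L^{-7}$.
By \eqref{eq:smooth}, $\EE Z\le Cr^2m$. On $H$, let $\sigma$ be the first
time in $I^\delta$ at which the path is in this disc, and condition on the
path up to $\sigma$. For $r^2\le h\le\tau L^{-7}$, the point $W(\sigma+h)$ is
Gaussian with variance in $[h/2,h]$. Its mean is within
$2L^2h/\rho\le\sqrt h$ of $W(\sigma)$. It therefore lies in the disc with
probability at least $cr^2/h$. As $\tau/r^2=2^L$, integration in $h$ gives
$\EE(Z\mid H)\ge cr^2L$. Thus $\PP(H)\le Cm/L$.

\emph{The last bound.} We have $\EE X\ge m/4$. If $c'$ is small, then
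$\EE(X;X<c'L)\le c'L\,\PP(H)\le m/8$. Cauchy--Schwarz now gives
$\PP(X\ge c'L)\ge(m/8)^2/\EE X^2\ge cm/L$.
\end{proof}

The repair step uses the next lemma. Its proof rests on the extremal property
of mutually exclusive events; compare \cite{DD}.

\begin{lemma}[serving several targets]\label{lem:serve}
Let $S_1,\dots,S_n$ be independent random subsets of a finite set
$\mathcal T$. Suppose that $\PP(q\in S_i)\ge p_{i,q}$, where
$0\le p_{i,q}\le1/L$ and $\sum_ip_{i,q}=1$ for every $q\in\mathcal T$. Let
$d_q\ge1$ be integers with $\sum_qd_q\le L/2$. With probability at least
$\exp(-3\sum_qd_q^2)$, every $q$ belongs to at least $d_q$ of the sets $S_i$.
\end{lemma}

\begin{proof}
Note that $\sum_qp_{i,q}\le1/2$. Let $S_i'$ be independent sets, equal to
$\{q\}$ with probability $p_{i,q}$ and otherwise empty. For every
$R\subseteq\mathcal T$ we have $\PP(R\subseteq S_i')\le\PP(R\subseteq S_i)$.
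Given the other sets, success is either impossible or equivalent to
$R\subseteq S_i$ for some $R$. So replacing the $S_i$ by the $S_i'$, one at a
time, does not increase its probability.

In the new model, consider the event that each $q$ occurs exactly $d_q$
times. List the indices that serve the targets one after another. At each
choice, the indices not yet used have total $p_{\cdot,q}$-mass at least
$1/2$. The sets with unlisted indices are all empty with probability at least
$\exp(-2\sum_{i,q}p_{i,q})=e^{-2\#\mathcal T}$. Each outcome is listed
$\prod_qd_q!$ times. The probability is therefore at least
$\prod_q2^{-d_q}e^{-2}/d_q!\ge\exp(-3\sum_qd_q^2)$.
\end{proof}

\subsection{Plans and good translations}

We first divide time into \emph{blocks} $[t_n,t_{n+1}]$, $n\ge1$, starting
from $t_1=0$. Let $t_{n+1}>t_n$ be the least integer with the following
property: each square of the standard grid of side $\rho_n$ that meets
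$[-n,n]^2$ contains $W(\partial I)$ for at least $L_n^3$ of the $n$-intervals
$I\subseteq[t_n,t_{n+1}]$. This time is almost surely finite, by recurrence
of the planar Gaussian random walk. Each such interval contributes at least a
positive constant at every point of its square. Hence, for $n\ge j_*$,
\begin{equation}\label{eq:supply}
 \sum_{I\subseteq[t_n,t_{n+1}]}w_I(z,\delta)\ge9L_n^2
 \qquad(z\in[-n,n]^2,\ 0<\delta\le1/4),
\end{equation}
the sum being over $n$-intervals.

Let $\mathcal S_j$ be generated by all the $t_n$ and by the values of $W$ on
the grid $\tau_{\max(j,n)}\Z$ in block $n$, for every $n$. The end of block
$n$ is a stopping time for the walk sampled on $\tau_n\Z$. Consequently,
given $\mathcal S_j$, the pieces of the path on the $j$-intervals in blocks
$1,\dots,j$ are independent Brownian bridges.

Let $M\ge800^2$ be an absolute constant, to be chosen large in
Proposition~\ref{prop:step}, and let $0<\kappa\le1$.

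\begin{definition}[plan]
A \emph{plan} is a pair $(b,j_1)$, where $j_1\ge j_*$ and $b$ is an
integer-valued weight satisfying \eqref{eq:regular}, such that
\[
 \|b\|_j^2\le\kappa4^j,\qquad \sum_{i\le j}\max_{\D_i}b\le3L_j
 \qquad(j\ge j_1).
\]
Its associated sets are
\[
 K_j=\{x:|x|\le j-2,\ U_i(x)\ge M2^{i/2}\text{ for all }i\ge j\}.
\]
They increase with $j$ and depend only on $b$.
\end{definition}

Fix a plan. The following objects are deterministic.

\emph{Active squares and labels.} At stage $j\ge j_1$, the set
$\mathcal K_j$ of active squares consists of the squares of $\D_{j+1}$ that
meet $K_j$. Lemma~\ref{lem:count} with $y=6L$ gives
\begin{equation}\label{eq:few}
 \#\mathcal K_j\le L^3 .
\end{equation}
If $j>j_1$ and the parent of $v\in\mathcal K_j$ belongs to
$\mathcal K_{j-1}$, then $v$ inherits the label of its parent. Otherwise $v$
is \emph{new} and has label $j$. The label names the block of time that will
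be used to cover the square.

\emph{Clusters.} Join two squares of $\mathcal K_j$ if they have the same
label and their centres are within $3L\rho$. The components are the clusters
of stage $j$. By \eqref{eq:few}, the centres in a cluster of stage $j+1$ are
within $r$ of each other. If such a cluster $\Gamma'$ is not new, the parents
of its squares therefore lie in one cluster $\Gamma$ of stage $j$, its
\emph{parent cluster}. Among the parents of the squares of $\Gamma'$, choose
one that maximises $b$, and call it $v(\Gamma')$.

\emph{Heights.} For a new cluster put
$h(\Gamma)=\max_{v\in\Gamma}U(v^\uparrow)$. For a cluster $\Gamma'$ with
parent $\Gamma$ put $h(\Gamma')=h(\Gamma)+b(v(\Gamma'))$. Heights are
integers. By induction, every cluster $\Gamma$ of stage $j$ satisfies
\begin{equation}\label{eq:height}
 M\sqrt L\le U(v^\uparrow)\le h(\Gamma)\le3L\qquad(v\in\Gamma).
\end{equation}
By \eqref{eq:regular}, for $v\in\Gamma$ and every child $Q$ of $v$,
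\begin{equation}\label{eq:growth}
 b(v)\le5h(\Gamma),\qquad U(Q)\le36h(\Gamma).
\end{equation}
Finally, set
\[
 A(\Gamma)=\frac{h(\Gamma)^2}{L},\qquad
 \delta(\Gamma)=A(\Gamma)^{-1/4},\qquad
 f(\Gamma)=(1-400\,\delta(\Gamma))\,h(\Gamma).
\]
Then $M^2\le A\le9L$, $h/2\le f\le h$, and $\delta h=h^{1/2}L^{1/4}$. The
margin $400\,\delta h$ grows from stage to stage, and this growth will absorb
all errors.

\begin{definition}[good translation]
A point $a\in D(0,1)$ is \emph{$j$-good} if, for every cluster $\Gamma$ of
stage $j$ and every $v\in\Gamma$,
\begin{equation}\label{eq:good}
 \sum_Iw_I(z_v+a,\delta(\Gamma))\ge f(\Gamma)^2 ,
\end{equation}
where $I$ runs over the $j$-intervals in the block named by the label of $v$.
\end{definition}

This event belongs to $\mathcal S_j$. By \eqref{eq:supply} and
\eqref{eq:height}, condition \eqref{eq:good} is automatic for new squares. In
particular, every point of $D(0,1)$ is $j_1$-good.

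\subsection{One step of the construction}

\begin{proposition}[one step]\label{prop:step}
There are absolute constants $M$, $C_1$ and $\kappa_1\in(0,1]$ such that the
following holds for $\kappa\le\kappa_1$. Fix a plan and $j\ge j_1$. Let
$a,a+e\in D(0,1)$ with $|e|\le r$. Condition on $\mathcal S_j$, and suppose
that $a$ is $j$-good. There is an event of conditional probability at least
$\frac14 2^{-C_1\kappa L}$ on which $a+e$ is $(j+1)$-good. It depends only on
the bridges over those $j$-intervals in blocks $1,\dots,j$ that start within
$L\rho$ of a point $z_v+a$, $v\in\mathcal K_j$.
\end{proposition}

\begin{proof}
All probabilities are conditional on $\mathcal S_j$. For $v\in\mathcal K_j$,
the symbols $h,A,\delta,f$ refer to the cluster of $v$. Put
$m_{I,v}=w_I(z_v+a,\delta)$. By \eqref{eq:wbound},
$m_{I,v}\le\log A\le\log(9L)$. Using \eqref{eq:good}, choose a family
$\mathcal I_v$ of $j$-intervals in the block of $v$, all with $m_{I,v}>0$,
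such that
\[
 f^2\le\sum_{I\in\mathcal I_v}m_{I,v}\le2f^2 .
\]
If $\mathcal I_v$ and $\mathcal I_{v'}$ share an interval, then $v$ and $v'$
have the same label and $|z_v-z_{v'}|\le2L\rho$. Thus each chosen interval is
attached to exactly one cluster.

A \emph{target} is a square $Q\in\mathcal K_{j+1}$ that is not new. Let
$\Gamma'$ be its cluster, and put $v=v(\Gamma')$,
$\delta'=\delta(\Gamma')$ and $f'=f(\Gamma')$. We write $A_Q$ for the value
of $A$ at $v$. Heights do not decrease, so $\delta'\le2^{1/4}\delta$. Also
$|(z_Q+a+e)-(z_v+a)|\le3r$. For $I\in\mathcal I_v$, Lemma~\ref{lem:bridge}
therefore applies to
\[
 X_{I,Q}=\sum_{J\subseteq I^\delta}w_J(z_Q+a+e,\delta'),\qquad
 H_{I,v}=\{W(I^\delta)\cap D(z_v+a,5r)\ne\varnothing\}.
\]
The event we want is
\begin{equation}\label{eq:goal}
 \sum_{I\in\mathcal I_v}X_{I,Q}\ge f'^2\qquad\text{for every target }Q.
\end{equation}
It depends only on the stated bridges and implies that $a+e$ is $(j+1)$-good.

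\emph{The reserve.} There is a family $\mathcal R$ of intervals such that
\begin{equation}\label{eq:reserve}
 \tfrac12\delta f^2\le\sum_{I\in\mathcal I_v\cap\mathcal R}m_{I,v}
 \le4\delta f^2\qquad(v\in\mathcal K_j).
\end{equation}
To see this, select each chosen interval independently, with the probability
$\delta$ of its cluster. The sum has mean in $[\delta f^2,2\delta f^2]$, its
terms are at most $\log(9L)$, and $\delta f^2\ge A^{3/4}L/4\ge L$. By
Chernoff's bound, \eqref{eq:reserve} fails for a given $v$ with probability
at most $2e^{-cL/\log L}$. By \eqref{eq:few}, some selection works for all
$v$. Fix it.

\emph{The change of measure.} Define $\beta_v$ by
$1+\beta_v=(1+b(v)/f)^2$ if $b(v)\ge\sqrt L$, and put $\beta_v=0$ otherwise.
By \eqref{eq:growth}, $\beta_v\le12b(v)/f\le120$. For a chosen interval
$I\notin\mathcal R$ put
\[
 Y_I=\max_{v:\,I\in\mathcal I_v}\beta_v\mathbf 1_{H_{I,v}} .
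\]
Let $\widetilde\PP$ have density $\Delta=\prod_I(1+Y_I)/(1+\EE Y_I)$. The
bridges remain independent under $\widetilde\PP$. We have
$\sum_vb(v)^2\le4\kappa L^2$, so Lemma~\ref{lem:bridge} gives
\begin{equation}\label{eq:chi}
 \log\EE\Delta^2\le\sum_I\EE Y_I^2
 \le\sum_v\beta_v^2\,\frac{Cf^2}L
 \le\frac CL\sum_vb(v)^2\le C\kappa L .
\end{equation}
Only squares with $b(v)\ge\sqrt L$ are used, and their weights sum to at most
$4\kappa L^{3/2}$. Those that enter a given $Y_I$ lie in one cluster, and so
share the same $A$ and $f$. Hence
\begin{equation}\label{eq:normal}
 \EE Y_I\le\frac{C\log A}{L}\cdot\frac{48\kappa L^{3/2}}f
 \le\frac{C\log A}{\sqrt A}\le\delta ,
\end{equation}
provided $M$ is large, since $A\ge M^2$.

\emph{The unreserved bridges.} For a target $Q$ let
$S_Q=\sum_{I\in\mathcal I_v\setminus\mathcal R}X_{I,Q}$. Wherever
$X_{I,Q}>0$ we have $Y_I\ge\beta_v$. Lemma~\ref{lem:bridge},
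\eqref{eq:reserve} and \eqref{eq:normal} give
\[
 \widetilde\EE S_Q\ge(1+\beta_v)\frac{(1-3\delta')(1-4\delta)}{1+\delta}f^2
 \ge(1+\beta_v)(1-9\delta)f^2,\qquad
 \sum_I\widetilde\EE X_{I,Q}^2\le CLf^2 .
\]
A sum $S$ of independent nonnegative variables $X_i$ satisfies
\[
 \PP(S\le\EE S-y)\le\exp\Bigl(-\frac{y^2}{2\sum_i\EE X_i^2}\Bigr),
\]
as follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and Markov's inequality.
Take $y=\delta f^2$, and note that $\delta^2f^2/L\ge\sqrt A/4$. Outside an
event of $\widetilde\PP$-probability at most $e^{-c\sqrt A}$, we obtain
$S_Q\ge(1+\beta_v)(1-10\delta)f^2$. Now $f\sqrt{1+\beta_v}$ lies between
$f+b(v)-\sqrt L$ and $6h$, and $\sqrt L\le\delta h$. Outside the same event,
therefore,
\[
 \sqrt{S_Q}\ge f+b(v)-61\,\delta h .
\]
On the other hand,
\[
 f'=h+b(v)-400\,(h+b(v))^{1/2}(2L)^{1/4}
 \le f+b(v)-400(2^{1/4}-1)\,\delta h ,
\]
and $400(2^{1/4}-1)>61$. Call $Q$ \emph{deficient} if $S_Q<f'^2$. We have
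shown that
\begin{equation}\label{eq:deficient}
 \widetilde\PP(Q\text{ is deficient})\le e^{-c\sqrt{A_Q}} .
\end{equation}

Put $d_Q=\lceil36A_Q/c_1\rceil$, so that $d_Qc_1L\ge36h^2\ge f'^2$. By
\eqref{eq:growth}, a target with $A_Q\le y$ has $U(Q)\le36\sqrt{yL}$. By
Lemma~\ref{lem:count}, there are at most $C\kappa yL$ such targets. Summing
\eqref{eq:deficient} over dyadic ranges of $A_Q$ gives
\[
 \widetilde\EE\sum_{Q\text{ deficient}}d_Q^2
 \le C\kappa L\sum_{n\ge0}2^{3n}e^{-c2^{n/2}}\le C_2\kappa L .
\]
Let $\Omega_1$ be the event that the sum inside the expectation is at most
$2C_2\kappa L$. It depends only on the unreserved bridges, and
$\widetilde\PP(\Omega_1)\ge1/2$. By Cauchy--Schwarz and \eqref{eq:chi},
\begin{equation}\label{eq:phaseone}
 \PP(\Omega_1)\ge\frac{\widetilde\PP(\Omega_1)^2}{\EE\Delta^2}
 \ge\tfrac14e^{-C\kappa L}.
\end{equation}

\emph{The repair.} Return to $\PP$, and condition on an outcome of the
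unreserved bridges in $\Omega_1$. Take $\kappa_1\le1/(4C_2)$, so that the
numbers $d_Q$ of the deficient targets sum to at most $L/2$. Say that
$I\in\mathcal I_v\cap\mathcal R$ serves $Q$ if $X_{I,Q}\ge c_1L$. For these
intervals put
\[
 p_{I,Q}=\frac{m_{I,v}}{\sum_{I'\in\mathcal I_v\cap\mathcal R}m_{I',v}}
 \le\frac{8m_{I,v}}{A^{3/4}L},
\]
and put $p_{I,Q}=0$ for the others. If $M$ is large, then $p_{I,Q}\le1/L$ and
$p_{I,Q}\le c_1m_{I,v}/L$. By Lemma~\ref{lem:bridge}, $I$ serves $Q$ with
probability at least $p_{I,Q}$. Lemma~\ref{lem:serve} shows that, with
probability at least $e^{-6C_2\kappa L}$, every deficient $Q$ is served at
least $d_Q$ times. Then \eqref{eq:goal} holds. Together with
\eqref{eq:phaseone}, this proves the proposition.
\end{proof}

\subsection{All patterns at once}

\begin{proposition}[simultaneous placement]\label{prop:place}
There is an absolute constant $c_0>0$ with the following property. For
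$0<s\le1/2$ and $0<\eta\le1$ there is a deterministic compact set
$E\subseteq D(0,\eta)$, with $\udim E\le s$, such that almost surely:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $T_F\cap E\ne\varnothing$ for every $F$ with $\cost(F)<c_0s$;
\item $T^0_K\cap E\ne\varnothing$ for every bounded $K$ with
$\cost_0(K)<c_0s$.
\end{enumerate}
For each fixed $F$ as in \textup{(a)}, a point of $T_F\cap E$ can be chosen
as a measurable function of the path.
\end{proposition}

\begin{proof}
Put $\kappa=s\min\{\kappa_1,1/(16C_1)\}$, and define $c_0$ by
$2(M+2)^2c_0s=\kappa$.

\emph{The candidates.} Let
\[
 \Theta_i=\{(kr_i^{5/2},0):k\in\Z,\ 0\le k<2^{sL_i}\}\subseteq D(0,r_{i+1}).
\]
Fix a large $l$ with $\sum_{i\ge l}r_{i+1}\le\eta$, and form the sumsets
$E_j=\Theta_l+\cdots+\Theta_{j-1}$ and $E=\sum_{i\ge l}\Theta_i$. The set $E$
is compact and contains every $E_j$. It lies within $2r_{j+2}$ of $E_{j+1}$,
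and $\#E_{j+1}\le2^{j+1}r_{j+1}^{-s}$. Hence $\udim E\le s$. Distinct points
of $E_j$ are at distance at least $\frac12r_{j-1}^{5/2}>4L\rho$.

\emph{One plan.} Fix a plan, and let $Z_j$ be the number of $j$-good points
of $E_j$. We claim that, if $j\ge j_1$ and $j$ exceeds a constant depending
only on $s$ and $l$, then
\begin{equation}\label{eq:branch}
 \PP\bigl(Z_j\ge2^{sL_j/4},\ Z_{j+1}<2^{sL_{j+1}/4}\bigr)
 \le\exp(-2^{sL_j/8}).
\end{equation}
Condition on $\mathcal S_j$ and suppose that $Z_j\ge2^{sL/4}$. Say that two
good points $a,a'$ conflict if $|z_v+a-z_{v'}-a'|\le2L\rho$ for some
$v,v'\in\mathcal K_j$. By \eqref{eq:few} and the separation of $E_j$, each
point conflicts with at most $L^6$ others. We can thus select at least
$2^{sL/4}/(L^6+1)$ good points with no conflicts.

For each selected $a$ and each $e\in\Theta_j$, the event of
Proposition~\ref{prop:step} has probability at least $p=\frac142^{-sL/16}$.
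The proportion of $e\in\Theta_j$ for which it occurs lies in $[0,1]$ and has
mean at least $p$. It is therefore at least $p/2$ with probability at least
$p/2$. In that case $Z_{j+1}\ge\frac p2\,2^{sL}\ge2^{sL/2}$. Different
selected points use disjoint families of bridges, so these trials are
independent. All of them fail with probability at most
\[
 \exp\Bigl(-\frac p2\cdot\frac{2^{sL/4}}{L^6+1}\Bigr)\le\exp(-2^{sL/8}),
\]
which proves \eqref{eq:branch}.

\emph{All plans.} The event in \eqref{eq:branch} depends on the plan only
through the lists of active squares at stages $j$ and $j+1$, with their
labels and heights. By \eqref{eq:few} and \eqref{eq:height}, these lists have
at most $9L^3$ entries in total, and each entry has at most $2^{CL}$ possible
values. As the plan varies, there are thus at most $2^{CL^4}$ different
events. By the Borel--Cantelli lemma, almost surely there is $j_2>l$ such
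that, for all $j\ge j_2$, the event in \eqref{eq:branch} fails for every plan
with $j_1\le j$. Fix such a path.

\emph{Passing to the limit.} Let $\cost(F)<c_0s$. Lemma~\ref{lem:regular}
gives a weight $b$ such that $(b,j_1)$ is a plan for all large $j_1$ and
$F\subseteq\bigcup_nK_n$. If instead $\cost_0(K)<c_0s$, it gives such a
weight with $K\subseteq K_n$ for all large $n$. Choose $j_1\ge j_2$ large.
Every point of $E_{j_1}$ is $j_1$-good, so $Z_{j_1}\ge2^{sL_{j_1}/2}$. By
induction, $Z_j\ge2^{sL_j/4}$ for all $j\ge j_1$. Choose a $j$-good point
$a_j\in E$ for each $j$, and let $a\in E$ be a subsequential limit.

Let $n\ge j_1$ and $x\in K_n$. The squares $Q_{j+1}(x)$, $j\ge n$, are all
active and have a common label, which is at most $n$. By \eqref{eq:good}, the
compact set $W([0,t_{n+1}])$ comes within $L_j\rho_j+r_{j+1}$ of $a_j+x$.
Letting $j\to\infty$ along the subsequence gives
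\begin{equation}\label{eq:covered}
 a+K_n\subseteq W([0,t_{n+1}])\qquad(n\ge j_1).
\end{equation}
This proves (a) and (b).

For fixed $F$, fix $b$. The points $a\in E$ that satisfy the inclusion in
\eqref{eq:covered} for all $n\ge k$ form a random compact set, which is
almost surely nonempty for large $k$. The lexicographically least point of
the first nonempty set is a measurable choice.
\end{proof}

\begin{theorem}[lower bounds]\label{thm:lower}
There is an absolute constant $C$ such that almost surely, for every set $F$,
every bounded set $K$ and every nonempty open set $O$,
\[
 \dim_H(T_F\cap O)\ge2-C\,\cost(F),\qquad
 \dim_H(T_K^0\cap O)\ge2-C\,\cost_0(K).
\]
For fixed $F$ with $C\,\cost(F)\le2$, some random vector belongs to $T_F$
almost surely.
\end{theorem}

\begin{proof}
Take $C=20/c_0$, and work on the event that Proposition~\ref{prop:place}
holds for all rational $s$ and $\eta$. Suppose that $C\,\cost(F)\le2$. Choose
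a rational $s$ with $4\cost(F)/c_0<s\le1/2$, and a disc
$D(y_0,2\eta)\subseteq O$ with rational $\eta\le1$. For every
$y\in D(y_0,\eta)$, Lemma~\ref{lem:basic}(a) gives $\cost(F+y)<c_0s$. So
there is $a\in E$ with $y+a\in T_F\cap O$. Hence
\[
 D(y_0,\eta)\subseteq(T_F\cap O)-E .
\]
The right-hand side is a Lipschitz image of $(T_F\cap O)\times E$. For
arbitrary $X$ and bounded $E$ one has $\dim_H(X\times E)\le\dim_HX+\udim E$
\cite[Chapter~7]{Fal}. Thus $\dim_H(T_F\cap O)\ge2-s$, and we let
$s\downarrow4\cost(F)/c_0$. The same argument applies to $T_K^0$. The last
assertion is part of Proposition~\ref{prop:place}.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give Theorems~A and~B. For the
converse in Theorem~B, restrict to an event on which $\mathbf a$ is bounded
and apply Theorem~\ref{thm:upper}(b).

\section{Cantor sets, progressions and sequences}\label{sec:examples}

\subsection{The critical gauge}

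The packing premeasure $\mathcal P_0^\varphi(K)$ is the limit, as
$\varepsilon\downarrow0$, of the supremum of
$\sum_i\varphi(\operatorname{diam}D_i)$ over disjoint discs $D_i$ centred in
$K$ with diameter at most $\varepsilon$. The packing measure
$\mathcal P^\varphi(F)$ is the infimum of $\sum_n\mathcal P_0^\varphi(F_n)$
over countable covers of $F$ by bounded sets.

We use Frostman's lemma in the following form. If $F$ is Borel and
$\mathcal H^\varphi(F)>\theta$, then $F$ carries a finite measure $m$ of
compact support with $|m|\ge c\theta$ and $m(Q)\le2^{-j}$ for all $Q\in\D_j$
and all large $j$. See \cite[Section~II]{Car}, and \cite[Chapter~2]{Rog} for
the reduction to compact sets.

\begin{corollary}[Hausdorff and packing measure]\label{cor:gauge}
Almost surely $\dim_H(T_F\cap O)\ge2-C\,\mathcal P^\varphi(F)$ for every set
$F$ and every nonempty open set $O$. For a fixed Borel set $F$, almost surely
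$\dim_HT_F\le2-c\,\mathcal H^\varphi(F)$. If $c\,\mathcal H^\varphi(F)>6$,
then almost surely $B$ contains no affine image of $F$.
\end{corollary}

\begin{proof}
Among the squares of $\D_j$ that meet a bounded set $K$, at least a quarter
are at mutual distance at least $r_j$. This gives $N_j(K)/4$ disjoint discs
of radius $r_j/3$ centred in $K$. By \eqref{eq:box},
$\cost_0(K)\le C\mathcal P_0^\varphi(K)$. Lemma~\ref{lem:basic}(b) gives
$\cost(F)\le C\mathcal P^\varphi(F)$, and Theorem~\ref{thm:lower} applies.

The measure in Frostman's lemma has $e(m)\le|m|$, so $|m|^2/e(m)\ge c\theta$.
Apply Theorem~\ref{thm:upper}(c), and let
$\theta\uparrow\mathcal H^\varphi(F)$ along a sequence.
\end{proof}

\begin{corollary}[positive capacity]\label{cor:capacity}
Let $m$ be a finite measure of compact support and finite logarithmic energy.
Almost surely $m(g^{-1}(B))=0$ for every affine map $g$. In particular, a
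fixed Borel set of positive logarithmic capacity almost surely has no affine
image in $B$.
\end{corollary}

\begin{proof}
For large $j$,
\[
 2^j\sum_{Q\in\D_j}m(Q)^2
 \le C\iint_{|x-y|\le2r_j}\log\frac1{|x-y|}\,dm(x)\,dm(y),
\]
and the right-hand side tends to zero. Thus $e(m)=0$, and
Theorem~\ref{thm:upper}(c) applies.
\end{proof}

Length measure on a segment recovers Pemantle's theorem that $B$ meets every
line in a set of length zero. Length measure on a circle gives the same for
all ellipses.

Both regimes occur among homogeneous Cantor sets. Suppose that, for all large
$n$, the $2^n$ pieces of generation $n$ of a binary Cantor set $F$ have
diameter $\exp(-\alpha2^{\gamma n})$ and are separated by at least this
distance. Let $m$ give mass $2^{-n}$ to each piece. Then $N_j(F)$ and
$1/\max_{Q\in\D_j}m(Q)$ are both comparable to $(2^j/\alpha)^{1/\gamma}$. If
$\gamma>1$, then $\cost_0(F)=0$ by \eqref{eq:box}, so $T^0_F$ has dimension
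two. If $\gamma<1$, then $e(m)=0$, so $B$ contains no affine image of $F$. If
$\gamma=1$, then \eqref{eq:box} and Theorems~\ref{thm:upper}(c)
and~\ref{thm:lower} give, almost surely,
\[
 2-C/\alpha\le\dim_HT^0_F\le\dim_HT_F\le2-c/\alpha .
\]
For large $\alpha$, the translation set therefore has dimension strictly
between zero and two.

\subsection{Infinite progressions}

Let $\mathcal A_\infty$ be the set of pairs $(a,d)\in\R^2\times\R^2$ with
$d\ne0$ and $a+nd\in B$ for every $n\ge0$.

\begin{corollary}[infinite progressions]\label{cor:AP}
Almost surely, for every $d\ne0$, the set
$\{a:(a,d)\in\mathcal A_\infty\}$ has dimension two in every nonempty open
subset of $\R^2$. Moreover, $\mathcal A_\infty$ has dimension four in every
nonempty open subset of $\R^4$.
\end{corollary}

\begin{proof}
Countable sets have zero packing measure, so the first assertion follows from
Corollary~\ref{cor:gauge}. The set $\mathcal A_\infty$ is Borel. A Borel
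subset of $\R^2\times\R^2$ whose fibres have dimension two over a set of
positive area has dimension four \cite[Lem.~2.8]{KMY}. Apply this inside
products of open discs.
\end{proof}

\subsection{Convergent sequences}

\begin{corollary}[sequences]\label{cor:sequences}
Let $x_n\in\R^2\setminus\{0\}$, with $|x_n|$ nonincreasing and tending to
zero. Put $K=\{x_n:n\ge1\}$ and
\[
 \lambda=\limsup_{n\to\infty}\frac{\sqrt n}{\log(1/|x_n|)} .
\]
Then $\cost_0(K)\le16\lambda$. If $C\lambda\le2$, then almost surely
$W([0,1])$ contains a homothetic copy of $K$.

Suppose also that $|x_n-x_k|\ge|x_n|^2$ whenever $k<n$ and $n$ is large. Then
$\cost_0(K)\ge c\lambda$. If $c\lambda>6$, then almost surely no $W([0,t])$
contains an affine image of $K$.
\end{corollary}

\begin{proof}
Let $\lambda'>\lambda$ and $\theta=\sqrt{\lambda'}$. For large $i$, at most
$\lambda'^24^i$ terms satisfy $|x_n|\ge r_i$. At each level $j$, give weight
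$\theta2^j$ to the four squares with a vertex at the origin. For large $j$,
let $i\le j$ be minimal with $\theta2^i\ge2^{j/2}$. Every point with
$|x|<r_i$ already has $U_j(x)\ge\theta2^i\ge2^{j/2}$. There are at most
$4\lambda'^22^j/\theta^2$ other terms, and we add weight $2^{j/2}$ to the
squares of $\D_j$ that contain them. The resulting weight is admissible for
all large $j$, and its energy is at most
$8\theta^2+8\lambda'^2/\theta^2=16\lambda'$.

If $C\lambda\le2$, Theorem~\ref{thm:lower} shows that $W([0,t])$ contains a
translate of $K$ with probability tending to one as $t\to\infty$. By Brownian
scaling, $W([0,1])$ contains a translate of $t^{-1/2}K$ with the same
probability. It therefore contains a homothetic copy almost surely.

For the lower bound, let $n$ be large and choose $j$ with
$r_j\le|x_n|<r_{j-1}$. Apart from a bounded number of initial terms,
$x_1,\dots,x_n$ are at mutual distance at least $r_{j+1}$. Hence
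$N_{j+2}(K)\ge n-O(1)$, while $\log(1/|x_n|)\ge2^{j-1}\log2$. Now
\eqref{eq:box} gives $\cost_0(K)\ge c\lambda$, and
Theorem~\ref{thm:upper}(a) gives the last assertion.
\end{proof}

The sequence $x_n=(e^{-\alpha n^\beta},0)$ satisfies the separation
condition. Its value of $\lambda$ is $0$, $1/\alpha$ or $\infty$ according as
$\beta>1/2$, $\beta=1/2$ or $\beta<1/2$. This proves Theorem~D. It also
separates the two costs: almost surely the sequence $(1/n,0)$ has translates
in $B$, but none of its affine images is covered in bounded time.

\begin{thebibliography}{99}

\bibitem{BK} I.~Benjamini and G.~Kozma, \emph{Arithmetic progressions in the
trace of Brownian motion in space}, arXiv:1810.10077.

\bibitem{Car} L.~Carleson, \emph{Selected Problems on Exceptional Sets}, Van
Nostrand, 1967.

\bibitem{DPR} A.~Dembo, Y.~Peres and J.~Rosen, \emph{How large a disc is
covered by a random walk in $n$ steps?}, Ann. Probab. \textbf{35} (2007),
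577--601.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni, \emph{Thick
points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on
random walk}, Acta Math. \textbf{186} (2001), 239--270.

\bibitem{DD} J.~Dhaene and M.~Denuit, \emph{The safest dependence structure
among risks}, Insurance Math. Econom. \textbf{25} (1999), 11--21.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotic evaluation
of certain Markov process expectations for large time, I}, Comm. Pure Appl.
Math. \textbf{28} (1975), 1--47.

\bibitem{Fal} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations
and Applications}, 3rd ed., Wiley, 2014.

\bibitem{JLM} Y.~Jung, C.-K.~Lai and Y.~Mooroogen, \emph{Fifty years of the
Erd\H{o}s similarity conjecture}, Res. Math. Sci. \textbf{12} (2025).

\bibitem{Kak} S.~Kakutani, \emph{Two-dimensional Brownian motion and harmonic
functions}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 706--714.

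\bibitem{KMY} P.~Kosenko, J.~M. Medina and A.~Yavicoli, \emph{Point
configurations in Brownian traces}, arXiv:2610.04000.

\bibitem{MY} U.~Molter and A.~Yavicoli, \emph{Small sets containing any
pattern}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 57--73.

\bibitem{PM} P.~M\"orters and Y.~Peres, \emph{Brownian Motion}, Cambridge
University Press, 2010.

\bibitem{Pem} R.~Pemantle, \emph{The probability that Brownian motion almost
contains a line}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33}
(1997), 147--165.

\bibitem{Rog} C.~A. Rogers, \emph{Hausdorff Measures}, Cambridge University
Press, 1970.

\bibitem{SS} P.~Shmerkin and V.~Suomala, \emph{Patterns in random fractals},
Amer. J. Math. \textbf{142} (2020), 683--749.

\bibitem{SY} P.~Shmerkin and A.~Yavicoli, \emph{Full measure universality for
Cantor sets}, preprint, 2025.

\end{thebibliography}

\end{document}
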